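\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsthm, amsmath, amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\vol}{{\rm vol}}
\newcommand{\rot}{{\rm rot}}
\newcommand{\lk}{{\rm lk}}

\title[Systolic inequalities under dynamical convexity]{Systolic inequalities for dynamically convex contact forms on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The systolic ratio of tight contact forms on the three-sphere is unbounded, and Abbondandolo et al.\ asked whether it is bounded among the dynamically convex ones. We prove the corresponding inequality for Reeb chords. For every dynamically convex contact form, every Legendrian graph $\Gamma$ of negative Euler characteristic has a Reeb chord whose length $T$ satisfies $|\chi(\Gamma)|\,T^2\leq 2\,\vol$. The constant is optimal up to a factor of two, and no such bound holds without dynamical convexity. We also bound the systolic ratio itself for two classes of dynamically convex forms. The bound is $16$ for domains with two reflection symmetries. It is $5$ for non-degenerate flows with a disc-like surface of section whose return map has a single fixed point, provided that this orbit and the binding are elliptic and the binding is not the longer one. The question for closed orbits remains open in general.
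\end{abstract}

\maketitle

\section{Introduction}
A systolic inequality states that a space of small volume carries a short closed trajectory. The first examples are the theorems of Loewner and Pu on non-contractible loops in the torus and in the projective plane, which Gromov extended to all essential manifolds \cite{Gromov}. The two-sphere has no such loops, but Croke showed that its shortest closed geodesic is still bounded by a constant times the square root of the area \cite{Croke}.

The same question can be asked for Reeb flows. Let $\alpha$ be a contact form on $S^3$, let $T_{\min}(\alpha)$ be the least period of its closed Reeb orbits and let $\vol(\alpha)=\int\alpha\wedge d\alpha$. The \emph{systolic ratio} of $\alpha$ is
$$\rho(S^3,\alpha)=\frac{T_{\min}(\alpha)^2}{\vol(\alpha)}.$$
Abbondandolo, Bramham, Hryniewicz and Salom\~ao showed that $\rho$ is unbounded among tight contact forms on $S^3$ \cite{ABHSa} and then on every contact three-manifold \cite{ABHSc}. Sa\u glam extended this to all dimensions \cite{Saglam}. So a systolic inequality requires some condition on the form. Convexity is such a condition: $\rho$ is bounded on boundaries of convex domains \cite{Viterbo}, although not by $1$ \cite{HKO}.

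The invariant substitute for convexity is due to Hofer, Wysocki and Zehnder \cite{HWZ98}. A tight contact form on $S^3$ is \emph{dynamically convex} if all its closed Reeb orbits have Conley--Zehnder index at least $3$. This class is strictly larger than the convex one \cite{CE}. In \cite{ABHSb} it is shown to contain forms with systolic ratio arbitrarily close to $2$, and the authors ask whether $\rho$ is bounded on it at all. This is still open, see \cite{HLOQS}. Bounds are known near the Zoll forms \cite{ABHSa}, for toric domains \cite{GHR}, for domains with a circle symmetry of Hopf type \cite{MRV}, and for centrally symmetric domains that are convex along a family of Lagrangian planes \cite{CT}. Each of these results uses closeness to a model, a continuous symmetry or some actual convexity.

The aim of this paper is to show that the index condition by itself bounds the volume from below. Our main result, Theorem \ref{chords}, says that for every dynamically convex $\alpha$, every Legendrian graph $\Gamma$ with $\chi(\Gamma)<0$ has a Reeb chord whose length satisfies
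\begin{equation}\label{main}
|\chi(\Gamma)|\,T^2\leq 2\,\vol(\alpha).
\end{equation}
The constant $2$ cannot be lowered below $1$, even on the round sphere, and without dynamical convexity there is no bound of this kind. Chords of Legendrian knots in $S^3$ exist by a theorem of Mohnke \cite{Mohnke}, and on convex boundaries they are shorter than $T_{\min}$ \cite{Kang}. We know of no earlier bound by the volume under dynamical convexity, and of no earlier bound that improves with the Euler characteristic.

For closed orbits we obtain two results. If a dynamically convex domain is invariant under complex conjugation and under $(z_1,z_2)\mapsto(z_1,-z_2)$, then \eqref{main} gives $\rho\leq 16$, see Theorem \ref{symmetric}. The second result needs no symmetry. Suppose that the flow is non-degenerate and has a disc-like global surface of section whose return map has exactly one fixed point. If this orbit and the binding are elliptic and the binding is not the longer one, then $\rho\leq5$, see Theorem \ref{onefixed}. We do not settle the question of \cite{ABHSb} in general, and \eqref{main} says nothing about Legendrian knots.

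In Section 2 we produce holomorphic curves through $k$ given points with area about $\sqrt{2k\,\vol}$. Curves with this area are the basis of Hutchings' elementary capacities \cite{Helem}, and we find them as he does, by filling the complement of the domain with balls. The new point is that dynamical convexity forces them to have few cycles. That Conley--Zehnder indices control the topology of holomorphic curves is also the theme of \cite{Hbeyond}. In Section 3 we use Le Calvez's transverse foliations \cite{LC} on an annular surface of section to bound the period of an orbit from below by its linking numbers. Section 4 turns this into a bound on the volume, in the spirit of \cite{Hmean}. In the last section we prove \eqref{main}. As in Mohnke's argument, a Legendrian without short chords yields an embedded product. Here it is the product of a punctured surface and a disc, a shape studied by Guth \cite{Guth}. We show that a curve of small area through many points of this product must have many cycles.

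\section{Holomorphic curves with few cycles}
Let $\lambda_0$ be the radial primitive of the standard symplectic form $\omega$ on $\mathbb{C}^2$. Up to diffeomorphism, every tight contact form on $S^3$ is the restriction $\alpha$ of $\lambda_0$ to the boundary of a smooth star-shaped domain $X$. We write $\vol(X)=\int_X\omega^2=\vol(\alpha)$.

For a closed Reeb orbit $\gamma$, let $\mu(\gamma)$ and $\rot(\gamma)$ be its Conley--Zehnder index and its rotation number in a global trivialization of $\ker\alpha$. The rotation number is multiplied by $m$ when $\gamma$ is iterated $m$ times. For non-degenerate $\gamma$, the index is $2\,\rot$ in the hyperbolic case and $2\lfloor\rot\rfloor+1$ in the elliptic case. Hence
\begin{equation}\label{rot}
\lfloor \mu/2\rfloor\leq\rot\leq\lceil\mu/2\rceil,\qquad\text{and}\qquad \mu\geq3\;\Rightarrow\;1<\rot\leq\mu .
\end{equation}

Let $\hat X$ be the completion of $X$. A compatible almost complex structure $J$ on $\hat X$ is \emph{admissible} if it is cylindrical on the end and on a collar of $\partial X$. By a \emph{curve} we mean a finite energy $J$-holomorphic map $u:S\to\hat X$ on a punctured, possibly disconnected Riemann surface, which is non-constant on every component. Its \emph{energy} $E(u)$ is the sum of the periods of its asymptotic orbits. The area of $u^{-1}(X)$ is at most $E(u)$.

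For a connected surface of genus $g$ with $s\geq1$ punctures we put
$$\kappa(S)=g+s-1,$$
and we extend $\kappa$ additively over components. It is the largest dimension of a subspace of $H_1(S;\mathbb{Q})$ on which the intersection form vanishes.

\begin{prop}\label{curves}
Let $X$ be a star-shaped domain and let $\epsilon>0$. There are a neighbourhood $U$ of $X$, a number $v<\vol(X)+\epsilon$ and sequences $k_m\to\infty$ and $E_m$ with
$$\frac{E_m^2}{2k_m}\to v>0$$
such that the following holds. Let $X'\subset U$ be a star-shaped domain with non-degenerate boundary whose closed orbits of period at most $E_m$ have index at least $3$. Then for every admissible $J$ and any $k_m$ points in the interior of $X'$, there is a curve $u:S\to\hat X'$ through these points with
$$E(u)\leq E_m\qquad\text{and}\qquad\kappa(S)\leq k_m .$$
\end{prop}
\begin{proof}
We embed $X$ in a large $\mathbb{C}P^2$ and fill the complement, up to a small volume, by finitely many disjoint closed Darboux balls. Blowing them up gives a closed symplectic manifold $M$ that contains a neighbourhood $U$ of $X$ and satisfies $v:=[\omega]^2<\vol(X)+\epsilon$. We choose the sizes so that $[\omega]$ is rational. Let $A_m$ run through the large integral multiples of the Poincar\'e dual of $[\omega]$, and put
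$$E_m=\omega(A_m),\qquad 2k_m=A_m^2+c_1(A_m).$$
Then $E_m^2/2k_m\to v$. We drop the index $m$.

We have $b^+(M)=1$, and $A$ has positive square and is positive on all exceptional classes. By Taubes' theorem and the wall crossing formula, a large multiple of such a class is represented by a connected embedded holomorphic curve through $k$ generic points, for generic almost complex structures \cite[Lemma 2.2]{McDuff}. Its genus $g$ satisfies $2g-2=A^2-c_1(A)$, so
\begin{equation}\label{closed}
2k=2g-2+2c_1(A).
\end{equation}
By Gromov compactness, for any compatible almost complex structure and any $k$ points there is a stable curve of class $A$ and arithmetic genus $g$ through the points.

We extend $J$ from $X'$ to $M$, generically on $M\setminus X'$, and stretch the neck along $\partial X'$. By \cite{BEHWZ} we get a building with a bottom level in $\hat X'$, some levels in $\mathbb{R}\times\partial X'$, and a top level in the completion of $M\setminus X'$. Let $u:S\to\hat X'$ consist of the non-constant components of the bottom level. It passes through the $k$ points. Between any two levels the total period is at most $E$. So $E(u)\leq E$, and all orbits in the building have index at least $3$.

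Nodes and constant components can only lower the Euler characteristic. Hence \eqref{closed} gives
\begin{equation}\label{sum}
2k\geq\sum\big(-\chi(u_i)+2c(u_i)\big),
\end{equation}
where the sum runs over the non-constant components, and $c$ is the Chern number relative to the global trivialization. It vanishes outside the top level. Let $r_0$ and $r_1$ be the sums of the rotation numbers of the ends of the bottom and of the top level. We estimate the three parts of \eqref{sum}.

A simple curve in the top level has non-negative Fredholm index by genericity \cite{Dragnev}. So $-\chi+2c$ is at least the sum of the indices of its ends. By \eqref{rot} it is then at least the sum of their rotation numbers. Under a branched cover of degree $d$, the number $-\chi+2c$ is multiplied by at least $d$ and the total rotation number by exactly $d$. Thus the top level contributes at least $r_1$.

Next consider a component in $\mathbb{R}\times\partial X'$ that does not cover a trivial cylinder. By \cite{HWZ95}, the projection of its differential to the contact structure has $w_+-w_--\chi\geq0$ zeros. Here $w_\pm$ are the sums of the asymptotic winding numbers at the positive and negative ends. The winding number is at most $\lfloor\mu/2\rfloor$ at a positive end and at least $\lceil\mu/2\rceil$ at a negative end. By \eqref{rot}, $-\chi$ is therefore at least the total rotation number of the negative ends minus that of the positive ends. The same is true for covers of trivial cylinders. Thus the middle levels together contribute at least $r_0-r_1$.

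The bottom level contributes $-\chi(S)$. Since $r_0$ is at least the number $s$ of punctures of $S$, we get
$$2k\geq-\chi(S)+r_0\geq-\chi(S)+s=2\kappa(S).\qedhere$$
\end{proof}

\section{Annular surfaces of section}
In this section and the next we assume the following.
\begin{enumerate}[label=(a\arabic*)]
\item\label{a1} The form $\alpha$ is non-degenerate and dynamically convex.
\item\label{a2} The simple closed orbit $B$ bounds a disc-like global surface of section, and exactly one closed orbit $B'$ satisfies $\lk(B',B)=1$.
\item\label{a3} The orbits $B$ and $B'$ are elliptic, and their periods $a$ and $b$ satisfy $a\leq b$.
\end{enumerate}
These conditions hold, for instance, for all non-degenerate forms close to an irrational ellipsoid.

The orbit $B$ is unknotted with self-linking number $-1$. By \cite{Hryniewicz}, for a suitable cylindrical almost complex structure it is the asymptotic orbit of an embedded finite energy plane $P\subset\mathbb{R}\times S^3$, whose projection is a global surface of section with bounded return time. The return map has the single fixed point $B'$.

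We blow up $B$ and $B'$, replacing each by the torus of its normal directions. The flow and the form $\alpha$ extend smoothly to the resulting manifold $W\cong\mathbb{T}^2\times[0,1]$. We identify $H_1(W)$ with $\mathbb{Z}^2$ by the linking numbers $q=\lk(\cdot,B)$ and $p=\lk(\cdot,B')$, which we also evaluate on invariant measures. A loop of class $(q,p)$ has $\alpha$-period $pa$ if it lies in the torus at $B$, and $qb$ if it lies in the torus at $B'$.

\begin{lem}\label{annuli}
There is an integer $j\geq1$ such that $jq<p<(j+1)q$ for all invariant probability measures on $W$, and $ja<b<(j+1)a$. For $i\in\{j,j+1\}$, the flow on $W$ has a cross section that is an annulus with boundary classes $\pm(1,i)$ and with $d\alpha$-area $|b-ia|$.
\end{lem}
\begin{proof}
By the theorem of Schwartzman and Fried \cite{Fried}, a primitive integral cohomology class that is positive on all invariant measures is dual to a connected cross section. In $W$ such a section is an annulus.

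This applies to $q$. The values of $p/q$ on invariant measures form the rotation interval of an area-preserving map of the closed annulus. By Franks' theorem \cite{Franks}, an integer in this interval would give a fixed point. There is none in the interior by \ref{a2}. There is none on the boundary, where the rotation numbers are irrational by \ref{a1} and \ref{a3}. So the interval lies in $(j,j+1)$ for some integer $j$.

By Stokes' theorem, the measure $\alpha\wedge d\alpha$ has $(q,p)=(a,b)$. Hence $j<b/a<j+1$, and $j\geq1$ since $b\geq a$. We now apply the theorem of Schwartzman and Fried to $p-jq$ and to $(j+1)q-p$. The areas follow from Stokes' theorem.
\end{proof}

\begin{lem}\label{period}
Every simple closed orbit $\gamma\neq B,B'$ of period $T$ and class $(q,p)$ satisfies
\begin{equation}\label{two}
T\geq qb-(b-ja)(p+q)\qquad\text{and}\qquad T\geq pa-\big((j+1)a-b\big)(p+q).
\end{equation}
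\end{lem}
\begin{proof}
Let $S$ be one of the two annuli, oriented by $d\alpha$, and let $\sigma$ be its area. One of its boundary circles has class $e=(1,i)$ and the other has class $-e$. We call the first one the \emph{outer} circle. Since $\sigma>0$, it lies at $B'$ for $i=j$ and at $B$ for $i=j+1$. Let $T_{\rm out}$ be the $\alpha$-period of the class of $\gamma$ in the outer boundary torus, and put $N=p+q>0$. Then both inequalities read
\begin{equation}\label{goal}
T-T_{\rm out}+N\sigma\geq0 .
\end{equation}

Suppose that $\gamma$ meets $S$ in $n$ points and let $x$ be one of them. Let $F$ be the $n$th return map and $\tau$ the $n$th return time, so that $F^*\alpha-\alpha=d\tau$ and $\tau(x)=T$. Let $I_0$ be an isotopy of $S$ from the identity to $F$ that fixes $x$. We collapse the inner circle to a point $c$ and remove the outer circle. This gives a plane, on which $F$ is a homeomorphism preserving a finite measure of full support. It has finitely many fixed points, because those in the interior of $S$ are non-degenerate and there are none on $\partial S$.

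We first compute the integral over $S$ of the winding around $x$ under $I_0$. It is the area swept out by an arc $\delta$ from $x$ to a point $y$ of the outer circle. If $\eta$ is the path of $y$ under $I_0$, this area is
$$\int_\delta\alpha+\int_\eta\alpha-\int_{F(\delta)}\alpha=T-\Big(\tau(y)-\int_\eta\alpha\Big)=T-T_{\rm out}.$$
The last equality holds because the flow line from $y$ to $F(y)$, closed up by $\eta^{-1}$, is homologous to $\gamma$. Let $I$ be the isotopy of the plane obtained from $I_0$ by adding $N$ counterclockwise turns around $x$. The integral of the winding around $x$ under $I$ is then the left hand side of \eqref{goal}. So it suffices to show that recurrent points wind non-negatively around $x$ under $I$.

We next compute the rotation number of a fixed point $z\neq c$. Let $r(z)$ be the number of times it turns around $c$ under $I_0$. The closed orbit $\gamma_z$ through $z$ with $n$ returns has class $(q,p)+r(z)e$. The radial direction of $S$ is a framing of the normal bundle of the flow on $W$. Relative to the global trivialization it makes one positive turn along the meridians of $B$ and $B'$. Hence it makes $N+(1+i)r(z)$ turns along $\gamma_z$. Relative to a constant frame of the plane it makes $r(z)$ turns under $I_0$. Adding the $N$ extra turns of $I$, we find
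\begin{equation}\label{rotI}
\rot_I(z)=\rot(\gamma_z)-i\,r(z),\qquad \lk_I(z,c)=r(z)+N .
\end{equation}
Here $\rot_I$ and $\lk_I$ denote rotation and linking numbers of fixed points under $I$. We note that $r(x)=0$.

By \cite{BCLR} and \cite{LC}, we can deform $I$, keeping $x$ fixed, to an isotopy with a fixed set $Z\ni x$ whose complement carries an oriented foliation $\mathcal{F}$ with the following property. Every trajectory is homotopic in the complement of $Z$ to a path that crosses the leaves positively. We orient the leaves so that trajectories turn counterclockwise around sources. As $Z$ is finite and $F$ has no wandering points, $\mathcal F$ is gradient-like \cite{LC}. That is, every leaf joins two points of $Z\cup\{\infty\}$, there is no closed chain of leaves, and a singular point with no outgoing leaf is a sink. The rotation number at a sink where $F$ is smooth is non-positive \cite{LeRoux,Yan}.

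We have $c\notin Z$, since $\lk_I(x,c)=N\neq0$. Starting at $x$, we follow outgoing leaves until we reach $\infty$ or a sink $z\in Z$. Suppose that we reach a sink. The trajectory of $c$ crosses our chain of leaves positively, so $\lk_I(z,c)\leq\lk_I(x,c)$, that is, $r(z)\leq0$. Then \eqref{rotI} and dynamical convexity give $\rot_I(z)\geq\rot(\gamma_z)>0$, a contradiction. Hence the chain joins $x$ to $\infty$. Trajectories cross it only positively, so every recurrent point winds non-negatively around $x$.
\end{proof}

\section{The systolic ratio of flows with a single fixed point}
The two inequalities \eqref{two} can be combined so that $b$ drops out. We use this to bound the period of every orbit from below by its linking number with $B$, and then pass to the volume.

\begin{thm}\label{onefixed}
If $\alpha$ satisfies \ref{a1}--\ref{a3}, then every closed orbit $\gamma$ that does not cover $B$ has period at least $\frac{a}{5}\,\lk(\gamma,B)$, and $\vol(\alpha)\geq a^2/5$. In particular,
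$$\rho(S^3,\alpha)\leq5 .$$
\end{thm}
\begin{proof}
We may assume $a=1$. The first claim is clear for $B'$. For any other simple orbit we write $b=j+\theta$ and $p=(j+t)q$ with $\theta,t\in(0,1)$. Then \eqref{two} becomes
$$T/q\geq j-\theta(j+t)\qquad\text{and}\qquad T/q\geq\theta(j+t+1)-1 .$$
We multiply these by $j+t+1$ and $j+t$ and add them. This gives
$$\frac{T}{q}\geq\frac{j^2+(j-1)t}{2j+2t+1}\geq\frac15 .$$

Now let $X$ be the domain bounded by $(S^3,\alpha)$. Let $J$ be admissible and equal, on a long collar and on the end, to the cylindrical structure for which the plane $P$ is holomorphic. Let $P'$ be a translate of $P$ lying in this region. We claim that a curve $u$ with no component covering $P'$ satisfies
\begin{equation}\label{intersect}
u\cdot P'\leq5E(u).
\end{equation}
Indeed, $u\cdot P'$ is the linking number of the slices of $u$ and $P'$ in a large sphere. An end of $u$ at an orbit $\gamma$ that does not cover $B$ contributes $\lk(\gamma,B)$, which is at most five times its period. Let $f$ be the rotation number of $B$ in the Seifert framing. On the boundary torus at $B$ we have $p/q=1/f$, so $0<f<1$ by Lemma \ref{annuli}. By the linking bound for ends of holomorphic curves \cite[Lemma 5.6]{Hnotes}, an end at the $l$-fold cover of $B$ contributes at most $\lfloor lf\rfloor\leq l$. This proves \eqref{intersect}.

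Suppose that $\vol(X)<1/5$. We apply Proposition \ref{curves} with $v<1/5$ and $X'=X$. For $E=E_m$ we put
$$L=\lfloor E\rfloor+1,\qquad n_i=\lfloor5(E-i+1)\rfloor+1\quad(i=1,\dots,L).$$
Then $\sum n_i=\frac52E^2+O(E)$, which is less than $k_m$ for large $m$. We take distinct translates $P_1,\dots,P_L$ of $P$ that enter the interior of $X$, and a collar long enough to contain them. On each $P_i$ we choose $n_i$ interior points of $X$ that lie on no other $P_l$. There is a curve of energy at most $E$ through all these points.

Assume that its image contains $P_1,\dots,P_{i-1}$. The remaining components have energy at most $E-i+1$ and meet $P_i$ in at least $n_i$ points. By \eqref{intersect} and positivity of intersections, one of them covers $P_i$. By induction the curve contains all $L$ planes. So its energy is at least $L>E$, a contradiction.
\end{proof}

\section{Short Reeb chords}
In this section we prove \eqref{main}. We first count algebraic curves in the product of a punctured surface and a plane. Then we compare this count with Proposition \ref{curves}, and finally we embed such a product near a Legendrian graph.

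\subsection{Algebraic curves through general points}
Let $\bar\Sigma$ be a closed connected Riemann surface of genus $g_0$. Let $\Sigma$ be the complement of a non-empty finite set, and assume that $\nu:=-\chi(\Sigma)>0$. Let $D$ be the divisor in $\bar\Sigma\times\mathbb{C}P^1$ whose complement is $\Sigma\times\mathbb{C}$. For a reduced algebraic curve $Z\subset\Sigma\times\mathbb{C}$ we write $e$ and $d$ for the degrees of its projections to $\bar\Sigma$ and $\mathbb{C}P^1$. We write $\kappa(Z)$ for the value of $\kappa$ on its normalization, which is a punctured surface.

\begin{lem}\label{count}
For every $k$ there are $k$ points in $\Sigma\times\mathbb{C}$ such that every reduced algebraic curve $Z$ through them with $\kappa(Z)\leq k$ satisfies
$$k\leq\frac{d^2+d}{\nu}+e+(g_0+1)d .$$
\end{lem}
\begin{proof}
Consider an irreducible family of irreducible curves with fixed degrees $e$ and $d$, fixed genus $g$ and a fixed number $s$ of punctures. Assume that its dimension is positive. We give two bounds for this dimension.

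The closure of such a curve is the zero set of a section of $\mathcal{L}\boxtimes\mathcal{O}(e)$, where $\mathcal L$ is a line bundle of degree $d$ on $\bar\Sigma$. Hence
\begin{equation}\label{dim1}
\dim\leq(e+1)(d+1)-1+g_0 .
\end{equation}

The second bound is the classical count by the normal sheaf, compare \cite[Section 2]{CH}. Let $f:C\to\bar\Sigma\times\mathbb{C}P^1$ be the compact normalization of a general member, and let $\Delta\subset C$ be the set of punctures. The differential of $f$ maps $T_C(-\Delta)$ into the pull-back of the logarithmic tangent bundle of $(\bar\Sigma\times\mathbb{C}P^1,D)$. This pull-back has degree
$$c:=d-\nu e,$$
so the quotient sheaf $\mathcal{N}$ has degree $c+2g-2+s$. Near a general member the family has a simultaneous normalization, in which the punctures move with constant orders of contact with $D$. Differentiating it gives an injective map from the tangent space of the family to the sections of $\mathcal{N}$ modulo torsion. The theorems of Riemann--Roch and Clifford now give
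\begin{equation}\label{dim2}
\dim\leq\max\Big\{c+g+s-1,\;g+\frac{c+s}{2}\Big\}\leq\kappa+\max\Big\{c,\frac{c+1}{2}\Big\}.
\end{equation}

There are countably many families. So we can choose $k$ points such that any $l$ of them lie on a member of a family only if that family has dimension at least $l$. Let $Z$ be as in the statement. We assign each point to one component $Z_i$ containing it, and discard the components that receive none. If $Z_i$ receives $k_i$ points, then \eqref{dim1} and \eqref{dim2} bound $k_i$, and
$$\sum(k_i-\kappa(Z_i))\geq0 .$$

A component with $d_i=0$ is a copy of $\Sigma$. It has $k_i=1=e_i$ and $\kappa(Z_i)\geq1$, so it does not contribute positively to this sum. We divide the other components into the set $I_+$ where $c_i\geq1$ and the set $I_-$ where $c_i\leq0$. Using \eqref{dim2} and $c_i\leq d_i$, we get
$$\sum_{I_-}|c_i|\leq\#I_-+2\sum_{I_+}d_i\leq1+2(d-d_*),$$
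where $d_*$ is the largest $d_i$ in $I_-$, or $0$ if $I_-$ is empty. Therefore
$$\nu\sum e_id_i=\sum d_i^2-\sum c_id_i\leq d_*^2+(d-d_*)^2+d_*\big(1+2(d-d_*)\big)\leq d^2+d .$$
By \eqref{dim1}, every component satisfies $k_i\leq e_id_i+e_i+(g_0+1)d_i$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{The volume of a domain containing a product}
Let $N$ be a compact connected oriented surface with boundary. Let $\lambda$ be a $1$-form on $N$ with $d\lambda>0$ whose integral over every boundary component is positive. Let $\mathbb{D}(h)$ be the closed disc of area $h$, with a primitive $\lambda_{\mathbb D}$ of its area form. An embedding of $N\times\mathbb{D}(h)$ into $\mathbb{C}^2$ is \emph{exact} if it pulls $\lambda_0$ back to $\lambda+\lambda_{\mathbb D}$ up to an exact form.

\begin{prop}\label{product}
Let $X$ be a star-shaped domain with dynamically convex boundary. If $\chi(N)<0$ and $N\times\mathbb{D}(h)$ has an exact embedding into the interior of $X$, then
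$$|\chi(N)|\,h^2\leq2\,\vol(X).$$
\end{prop}
\begin{proof}
We first choose a complex model. Let $\Sigma\subset\bar\Sigma$ be a punctured Riemann surface diffeomorphic to the interior of $N$. Let $\omega_1$ and $\omega_2$ be area forms on $\bar\Sigma$ and $\mathbb{C}P^1$ of total areas $\sigma:=\int_Nd\lambda$ and $h$. We write $\omega_1=dd^c\phi_1$ on $\Sigma$ and $\omega_2=dd^c\phi_2$ on $\mathbb{C}$, where $d^c\phi=-d\phi\circ i$ and the potentials tend to $+\infty$ logarithmically at the punctures. We can prescribe the periods of $d^c\phi_1$ around the punctures to be the boundary periods of $\lambda$, since these are positive and add up to $\sigma$.

By \cite{GS}, $(\Sigma,\omega_1)$ is symplectomorphic to the interior of $N$, with each puncture going to the corresponding boundary circle. The closed form $\lambda-d^c\phi_1$ then has no periods around the punctures. After a compactly supported symplectic isotopy with suitable flux, it is exact. We may therefore regard $\Sigma\times\mathbb{C}$ as a relatively compact subset of the interior of $X$, on which $\lambda_0-d^c\phi$ is exact for $\phi=\phi_1+\phi_2$. The sets $K_R=\{\phi\leq R\}$ are compact and exhaust $\Sigma\times\mathbb{C}$.

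Fix $\epsilon>0$. We take $U$, $v$, $k=k_m$ and $E=E_m$ from Proposition \ref{curves}, and $k$ points from Lemma \ref{count}. We perturb $X$ to a domain $X'\subset U$ with non-degenerate boundary that still contains the product. The index is lower semi-continuous, so for a small perturbation all orbits of period at most $E$ have index at least $3$, as in \cite{HWZ98}. For each large $R$ we choose an admissible $J_R$ that equals the product complex structure near $K_R$. We get $J_R$-holomorphic curves $u_R:S_R\to\hat X'$ through the $k$ points, with $E(u_R)\leq E$ and $\kappa(S_R)\leq k$.

In the interior of $K_R$, the curve $u_R$ defines an analytic cycle of area at most $E$. By Bishop's compactness theorem \cite{Bishop}, a subsequence converges as $R\to\infty$ to an analytic cycle in $\Sigma\times\mathbb{C}$. The convergence holds as currents and locally in the Hausdorff sense. Let $Z$ be the support of the limit. It contains the $k$ points. It has finite area for the K\"ahler form $\omega_1+\omega_2$ of $\bar\Sigma\times\mathbb{C}P^1$, so it is algebraic by Bishop's extension theorem \cite{Bishop}. Its degrees satisfy
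\begin{equation}\label{area}
e\sigma+dh\leq E .
\end{equation}

We claim that $\kappa(Z)\leq k$. We first note that if $R_0<R$ is a regular value of $\phi\circ u_R$, then every component of $S_R\setminus u_R^{-1}(K_{R_0})$ reaches a puncture. Indeed, we can choose a primitive of the symplectic form on $\hat X'$ that equals $d^c\phi$ near $K_{R_0}$. By Stokes' theorem, the area of a relatively compact component would be the integral of the outward normal derivative of $\phi\circ u_R$ along its boundary. This integral is not positive, whereas the area is.

In the normalization of $Z$ we choose $\kappa(Z)$ disjoint simple closed curves $c_i$ and dual curves $b_l$ with $c_i\cdot b_l=\delta_{il}$. Each $b_l$ is closed or runs between two punctures, and all these curves avoid the singular points of $Z$. We choose $R_0$, regular for all curves of the subsequence, such that the $c_i$ lie in the interior of $K_{R_0}$. We cut off the ends of the $b_l$ outside $K_{R_0}$.

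Let $O$ be a relatively compact neighbourhood of these curves in the smooth part of $Z$, and let $\pi$ be the projection of a thin tubular neighbourhood of $O$. For large $R$, Hausdorff convergence shows that $\pi\circ u_R$ is a proper map onto $O$. Convergence as currents shows that its degree over each component of $O$ is positive. After a small perturbation, the preimages of the $c_i$ and $b_l$ are one-manifolds $\tilde c_i$ and $\tilde b_l$ in $S_R$. The $\tilde c_i$ are closed and pairwise disjoint, and $\tilde c_i\cdot\tilde b_l=m_i\delta_{il}$ with $m_i>0$.

The $\tilde c_i$ lie in $u_R^{-1}(K_{R_0})$ and the end points of the $\tilde b_l$ lie outside this set. By the remark above, we can extend the $\tilde b_l$ to the punctures without creating new intersections with the $\tilde c_i$. So the classes of the $\tilde c_i$ are linearly independent in $H_1(S_R;\mathbb{Q})$, and the intersection form vanishes on their span. Hence $\kappa(Z)\leq\kappa(S_R)\leq k$, as claimed.

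Lemma \ref{count} and \eqref{area} now give
$$k_m\leq\frac{E_m^2}{|\chi(N)|\,h^2}+O(E_m),$$
where the implied constant does not depend on $m$. Letting $m\to\infty$, we get $|\chi(N)|h^2\leq2v<2\,\vol(X)+2\epsilon$. As $\epsilon$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Legendrian graphs}
By a \emph{Legendrian graph} we mean a finite connected embedded graph $\Gamma\subset S^3$ with Legendrian edges, which near each vertex lies in a smooth surface tangent to the contact structure at that vertex. The last condition holds, for example, where two Legendrian curves cross with different tangent lines. A \emph{Reeb chord} of $\Gamma$ is a flow line of positive length with both ends on $\Gamma$. We can now prove our main theorem.

\begin{thm}\label{chords}
Let $\alpha$ be a dynamically convex contact form on $S^3$ and let $\Gamma$ be a Legendrian graph with $\chi(\Gamma)<0$. Then $\Gamma$ has a Reeb chord whose length $T$ satisfies
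$$|\chi(\Gamma)|\,T^2\leq2\,\vol(\alpha).$$
\end{thm}
\begin{proof}
The graph lies in a thin open surface $N_0$ that is transverse to the Reeb vector field and tangent to $\ker\alpha$ at the vertices. In particular, the lengths of its chords form a closed set that is bounded away from zero. Suppose that the theorem fails. Then there are numbers $h<T_1$ such that $|\chi(\Gamma)|h^2>2\,\vol(\alpha)$ and $\Gamma$ has no chord of length at most $T_1$. After shrinking $N_0$, the Reeb flow embeds $N_0\times[0,T_1]$ into $S^3$. On this set $\alpha=\lambda+dt$, where $\lambda=\alpha|_{N_0}$.

Let $X$ be the domain bounded by $(S^3,\alpha)$. We identify $X\setminus\{0\}$ with $S^3\times(0,1]$ so that $\lambda_0=r\alpha$. Fix $\delta>0$ with $(1-2\delta)T_1>h$. Let $Y$ be the vector field on $N_0$ defined by $\iota_Yd\lambda=\lambda$, and let $\psi_s$ be its flow. It is tangent to the edges and vanishes at the vertices. So $\psi_s$ is defined for $0\leq s\leq-\log\delta$ on a small compact regular neighbourhood $N$ of $\Gamma$. Since $\psi_s^*\lambda=e^s\lambda$ and $\lambda(Y)=0$, the embedding
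$$N\times[0,T_1]\times[\delta,1-\delta]\to X,\qquad(x,t,r)\mapsto(\psi_{-\log r}(x),t,r)$$
pulls $r(\lambda+dt)$ back to $\lambda+r\,dt$.

The rectangle in the $(t,r)$-plane has area larger than $h$, so it contains a symplectic copy of $\mathbb{D}(h)$. The form $\lambda$ vanishes on the edges of $\Gamma$. Hence its integral over a boundary component of $N$ is the area between that component and $\Gamma$, which is positive. We have found an exact embedding of $N\times\mathbb{D}(h)$ into the interior of $X$ with $\chi(N)=\chi(\Gamma)$. This contradicts Proposition \ref{product}.
\end{proof}

The inequality is sharp up to a factor of two. On the round sphere the Reeb flow is $z\mapsto e^{2it}z$ and the volume is $\pi^2$. Let $\Gamma$ be the union of the $n^2$ arcs $(\zeta\cos\theta,\zeta'\sin\theta)$, where $0\leq\theta\leq\pi/2$ and $\zeta,\zeta'$ are $n$th roots of unity. Then $\chi(\Gamma)=2n-n^2$ and the shortest chord has length $\pi/n$. So $|\chi(\Gamma)|T^2/\vol=1-2/n$.

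Dynamical convexity cannot be dropped. Take any contact form and any Legendrian graph without chords of length at most $T$. We multiply the form by a positive function that equals $1$ on a thin flow box $N\times[0,T]$ and is very small outside a slightly larger one. The new form has arbitrarily small volume, and the graph still has no chord of length at most $T$.

We finally return to closed orbits.

\begin{thm}\label{symmetric}
Let $X\subset\mathbb{C}^2$ be a star-shaped domain with dynamically convex boundary. If $X$ is invariant under $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ and $(z_1,z_2)\mapsto(z_1,-z_2)$, then
$$\rho(\partial X,\alpha)\leq16 .$$
\end{thm}
\begin{proof}
The commuting involutions $c_\pm(z_1,z_2)=(\bar z_1,\pm\bar z_2)$ preserve $\partial X$ and reverse the Reeb flow $\varphi_t$. Their fixed sets in $\partial X$ are two Legendrian circles. These cross, with different tangent lines, at the two points of $\partial X$ on the real $z_1$-axis. Their union is a Legendrian graph with $\chi=-2$. By Theorem \ref{chords} it has a chord of length $T$ with $T^2\leq\vol(\alpha)$.

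Let $x$ be the initial point of this chord. Choose $c,c'\in\{c_+,c_-\}$ with $cx=x$ and $c'\varphi_T(x)=\varphi_T(x)$. Then $\varphi_{2T}(x)=c'x=c'cx$. The map $c'c$ commutes with the flow and its square is the identity, so $\varphi_{4T}(x)=x$. Hence $T_{\min}(\alpha)^2\leq16T^2\leq16\,\vol(\alpha)$.
\end{proof}

By Proposition \ref{product}, the question of \cite{ABHSb} would have a positive answer if every dynamically convex domain contained an exact copy of some $N\times\mathbb{D}(h)$ with $\chi(N)<0$ and with $h$ a fixed fraction of $T_{\min}$. We do not know whether this is so.

\end{document}
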